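\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\map}{\dashrightarrow}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}
\title{On OADP surfaces and the hyperplane case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciliberto and Russo stated two classification theorems for varieties with one apparent double point (OADP), one for surfaces and one for normal varieties in the hyperplane case. We show by explicit examples that both are false as stated. We then give short proofs of: (a) the corrected classification of OADP surfaces, which contains a further family of non--normal sextics; (b) Bronowski's conjecture for all surfaces and for smooth varieties of any dimension.
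\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subset\PP^{2n+1}$ be an irreducible, non--degenerate complex variety of dimension $n$. It is an \emph{OADP variety} if a general point of $\PP^{2n+1}$ lies on exactly one of its secant lines. It is a \emph{Bronowski variety} if the projection $\tau:X\map\PP^n$ from a general tangent space is birational. The first property implies the second \cite{CMR,CR06}, and the converse is known as Bronowski's conjecture \cite{Br}.

The study of OADP surfaces began with Severi \cite{Se}, and the smooth ones were classified in \cite{Ru}, see also \cite{CMR}. Ciliberto and Russo \cite{CR} turned to singular varieties and stated two main theorems.
\begin{itemize}
\item[(A)] \cite[Theorem 4.1]{CR}. The only OADP surfaces are smooth quartic scrolls, (weak) del Pezzo quintics, and certain ruled surfaces called Verra surfaces.
\item[(B)] \cite[Theorem 5.7]{CR}. Suppose that $X$ is a normal, geometrically linearly normal Bronowski variety whose second fundamental form defines a quadratic Cremona transformation (case $(H2)$). Then $\tau^{-1}$ is given by cubics, three general points of $X$ lie on a twisted cubic contained in $X$, and consequently $X$ is OADP.
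\end{itemize}

Our aim was to simplify the proofs. However, \emph{neither statement can be proved at full strength, because both are false}. The surface parametrized by
\[
[\,t_1,\ t_2,\ t_1^2,\ t_1t_2,\ t_2^2,\ 1+t_1^3+t_2^3\,]\in\PP^5
\]
is OADP, has degree $6$ and is not ruled (\S\ref{sec:sextics}). The threefold parametrized by
\[
[\,1,\ t,\ t^2,\ t^3,\ u,\ tu,\ s,\ su\,]\in\PP^7
\]
satisfies the hypotheses of (B), but $\tau^{-1}$ is given by quartics. There are similar examples for all $n\ge3$ (Theorem \ref{thm:counter}).

Statement (A) can be repaired completely. The only missing surfaces are the sextics of \S\ref{sec:sextics}, even if $X$ is merely assumed to be Bronowski (Theorem \ref{thm:classif}). As in \cite{CMR,CR} we work with the tangential projection, and for surfaces singular along a curve we shorten the argument of \cite{CR}. For isolated singularities, \cite{CR} appeals to the results on hyperplane sections in \cite[Propositions 4.7 and 6.3]{CMR}. We use instead two elementary facts: a birational map cannot send two divisors onto the same one, and a point of $X$ lying on a general tangent space can be differentiated as that space moves. Linear normality, dual varieties and degenerations of double loci are not needed.

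The varieties satisfying the hypotheses of (B) have unbounded degree already for $n=3$ (Example \ref{ex:unbounded}). Of (B) we recover only the last conclusion, for varieties which are smooth or mildly singular. This needs no hypothesis on the second fundamental form, so \emph{every smooth Bronowski variety is OADP} (Theorem \ref{thm:smooth}). According to \cite{MM}, this was known for curves, smooth surfaces and linearly normal smooth threefolds. The same paper shows that it fails for some singular threefolds.

\section{Preliminaries}

\subsection{Notation}
Throughout, $X$ is as in the Introduction and $x\in X$ is a general point. We write $T_x$ for the embedded tangent space, and a hat denotes an affine cone. Thus $X$ is OADP if and only if a general vector of $\C^{2n+2}$ is a sum $a+b$ with $a,b\in\hat X$ in exactly one way, up to order.

Set $N_x=\C^{2n+2}/\hat T_x$. The tangential projection $\tau=\tau_x$ is induced by the linear projection $\hat\tau:\hat X\to N_x$, and the two maps have the same degree. At a smooth point over $y\in X$, the kernel of $d\hat\tau$ is $\hat T_x\cap\hat T_y$. So on a Bronowski variety
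\begin{equation}\label{eq:skew}
T_x\cap T_y=\emptyset\quad\text{for general }x,y\in X.
\end{equation}
In particular $T_x$ misses any finite set given in advance, and $X$ is not a cone.

Let $\varphi(t_1,\dots,t_n)\in\C^{2n+2}$ parametrize $X$ near $x$, and denote derivatives by subscripts. The \emph{second fundamental form} is $\II(v,w)=\varphi_{vw}\in N_x$. We let $E$ be the exceptional divisor of $\Bl_xX$ and $V\subset\PP^n$ its image under $\tau$. The map $E\map V$ is $[v]\mapsto[\II(v,v)]$.

\subsection{Two lemmas}
A prime divisor is \emph{contracted} by a map if its image has smaller dimension. The first lemma is standard.

\begin{lemma}\label{lem:bir}
Let $f:Y\map Y'$ be birational, with $Y'$ smooth. Let $D\subset Y$ be a prime divisor at whose general point $f$ is defined. If $D$ is not contracted, then $f$ is a local isomorphism at that point. In particular $Y$ is smooth there, $D\map f(D)$ is birational, and no other prime divisor has the same image.
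\end{lemma}

\begin{proof}
The local ring $\mathcal O_{Y,D}$ dominates the valuation ring $\mathcal O_{Y',f(D)}$ and has the same fraction field. Hence the two rings are equal.
\end{proof}

The second is the classical computation of the derivative of a moving tangent space; compare \cite[\S1.3]{HR}, and \cite{Ka} for curves.

\begin{lemma}\label{lem:move}
Let $p\ne x$ be a general point of an irreducible component of $T_x\cap X$, and let $v$ be the direction at $x$ of the line $\langle x,p\rangle$. Assume that $X$ is smooth at $p$ and that $\II(v,\cdot)$ is injective. Then $T_p\cap T_x=\{p\}$, so that $p$ is a reduced isolated base point of $\tau$. Moreover $\tau$ maps the exceptional divisor over $p$ isomorphically onto the hyperplane $\PP(\operatorname{im}\II(v,\cdot))$.
\end{lemma}

\begin{proof}
Apply generic smoothness to the components of $\{(x,p):p\in T_x\cap X\}$. It shows that $p$ extends to a local holomorphic section
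\[
p(t)=c(t)\varphi(t)+\textstyle\sum_iv_i(t)\varphi_{t_i}(t)\in\hat X.
\]
Its derivatives lie in $\hat T_p$ and are congruent to $\sum_iv_i\varphi_{t_it_j}$ modulo $\hat T_x$. So the image of $\hat T_p$ in $N_x$ contains the $n$--dimensional space $\operatorname{im}\II(v,\cdot)$. That image has dimension at most $n$, since $p\in T_x$. All the assertions follow.
\end{proof}

\section{From OADP to Bronowski varieties}

\subsection{The tangential projection}
The next result is due to Ciliberto, Mella and Russo, see \cite[Corollary 4.2]{CMR} and \cite[Corollary 4.5]{CR06}. Our proof is a local form of their degeneration.

\begin{proposition}\label{prop:bron}
An OADP variety is a Bronowski variety.
\end{proposition}

\begin{proof}
The sum map $\hat X\times\hat X\to\C^{2n+2}$ is dominant, so \eqref{eq:skew} holds and $\hat\tau$ is dominant. If it is not birational, it is \'etale at two points $b_1\ne b_2$ with $b_1-b_2\in\hat T_x$. Let $\alpha(t)$, $t\in\C^{n+1}$, parametrize $\hat X$ near a point $a=\alpha(0)\neq 0$ over $x$. The map
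\[
\Phi_\varepsilon(t,b)=\frac{\alpha(\varepsilon t)-a}{\varepsilon}+b
\]
extends holomorphically to $\varepsilon=0$, with $\Phi_0(t,b)=d\alpha_0(t)+b$. For suitable $t_1,t_2$, the map $\Phi_0$ takes the same value at $(t_1,b_1)$ and $(t_2,b_2)$, and it is locally biholomorphic at both. Fix a small $\varepsilon\ne0$. For all $z$ in a non--empty open set, $z+a/\varepsilon$ then has two decompositions $\alpha(\varepsilon t_i')/\varepsilon+b_i'$, with $(t_i',b_i')$ close to $(t_i,b_i)$. They differ even up to order, because the first summands are large. This is a contradiction.
\end{proof}

\subsection{Curves}
The following is also known, see \cite[\S2.2]{CR} and \cite[Theorem 1.5]{CK}.

\begin{proposition}\label{prop:curves}
A Bronowski curve is a twisted cubic.
\end{proposition}

\begin{proof}
The line $T_x$ misses $\Sing(X)$, so by Lemma \ref{lem:bir} the curve is smooth and $\tau$ is an isomorphism. We have $\II\ne0$, so by Lemma \ref{lem:move} a second point of $T_x\cap X$ would have the same image as $x$. Hence a general plane through $T_x$ meets $X$ twice at $x$ and once elsewhere.
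\end{proof}

\section{Exceptional sextics}\label{sec:sextics}

Let $\xi=(u,t_1,t_2)\in\C^3$. The points $[\xi^2,w]$ of $\PP^6=\PP(\Sym^2\C^3\oplus\C)$ form the cone $\Lambda=\PP(1,1,1,2)$ over the Veronese surface, with vertex $o=[0,1]$. For a non--zero binary cubic $g$, let $Y_g\subset\Lambda$ be the surface
\[
uw=g(t_1,t_2).
\]
It is irreducible, contains $o$, has degree $3\cdot2^2/2=6$, and is parametrized by
\[
[\,1,\ t_1,\ t_2,\ t_1^2,\ t_1t_2,\ t_2^2,\ g(t_1,t_2)\,].
\]
An \emph{exceptional sextic} is the projection of some $Y_g$ to $\PP^5$ from a point $c\in\Lambda\setminus Y_g$. We write $\bar z$ for the component in $\Sym^2\C^3$ of a vector $z\in\C^7$. Thus $\bar c$ has rank one.

\begin{proposition}\label{prop:sextic}
An exceptional sextic $X$ is an OADP surface of degree $6$. It is neither ruled by lines nor normal. In particular, statement {\rm(A)} is false.
\end{proposition}

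\begin{proof}
Let $z\in\C^7$ be general. We have to solve $z+\lambda c=a+b$ with $\lambda\in\C$ and $a,b\in\hat Y_g$. Since $\bar a+\bar b$ has rank at most two, $\det(\bar z+\lambda\bar c)=0$. This equation has degree one in $\lambda$, because $\bar c$ has rank one. So it determines $z'=z+\lambda c$, which is a general point of the hypersurface $\det=0$.

There is a unique plane $U\subset\C^3$ with $\bar z'\in\Sym^2U$, and both $a$ and $b$ must lie in $\Sym^2U\oplus\C$. As $U$ is general, $g|_U$ and the cubics divisible by $u|_U$ span all cubic forms on $U$. So $Y_g$ meets $\PP(\Sym^2U\oplus\C)$ in a twisted cubic, which has exactly one secant through the general point $[z']$. Hence $\{a,b\}$ exists and is unique, and $X$ is OADP.

The degree of $X$ divides $6$ and is at least $4$. So it is $6$, and the finite map $Y_g\to X$ is birational. Every line of $\Lambda$ passes through $o$, and at most three of them lie on $Y_g$. Hence $X$ is not ruled. Finally, we have seen that $\det=0$ is the secant variety of $Y_g$. It contains $c$, so $Y_g\to X$ is not an isomorphism and $X$ is not normal.
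\end{proof}

\begin{remark}
The centre $c=[1,0,\dots,0,-1]$ gives $[t_1,t_2,t_1^2,t_1t_2,t_2^2,1+g]$. The tangent plane at the point with parameter $t$ meets this surface again, at the point with parameter $-t/g(t)$. In \cite{CR} such points are excluded by means of the equality $h^1(X,\mathcal O_X)=0$, whose derivation there tacitly assumes that $X$ is normal.
\end{remark}

\section{The classification of OADP surfaces}

Let $W\subset\PP^5$ be a line and $Y$ a twisted cubic in a $\PP^3$ skew to $W$. Following \cite[\S3]{CR}, a \emph{Verra surface} is a non--degenerate surface satisfying \eqref{eq:skew} which lies on the cone over $Y$ with vertex $W$ and meets the general plane $\langle W,y\rangle$, $y\in Y$, away from $W$, in a line.

A \emph{(weak) del Pezzo quintic} is the anticanonical image of a smooth surface $S$ with $-K_S$ nef and $K_S^2=5$. Recall that $h^0(-K_S)=K_S^2+1$ whenever $-K_S$ is nef and big \cite[\S8.3]{Do}.

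\begin{theorem}\label{thm:classif}
Let $X\subset\PP^5$ be a Bronowski surface, for instance an OADP surface. Then $X$ is a smooth quartic rational normal scroll, a (weak) del Pezzo quintic, a Verra surface or an exceptional sextic.
\end{theorem}

\begin{proof}
We begin with non--isolated singularities. The line $W$ below is found as in \cite[Claims 4.2 and 4.3]{CR}.

\begin{claim}\label{cl:verra}
If $\Sing(X)$ contains an irreducible curve $Z$, then $X$ is a Verra surface.
\end{claim}

\begin{proof}[Proof of the Claim]
We have $Z\not\subset T_x$, and $\tau(Z)$ is a point by Lemma \ref{lem:bir}. So $T_x$ meets $W=\langle Z\rangle$ in a hyperplane of $W$. By \eqref{eq:skew}, $W$ is a line and the point $w_x=W\cap T_x$ moves with $x$. The projection from $W$ therefore has rank one on $X$, and its image is a non--degenerate curve $Y\subset\PP^3$. The closure of its general fibre is a curve $F_y\subset\langle W,y\rangle$, which misses $w_x$.

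Let $y_0\in Y$ be the image of $x$, and let $\Pi$ be a general $\PP^3$ through $T_x$. Then $\Pi$ projects to a general plane tangent to $Y$ at $y_0$. For each of the $\deg\tau_{y_0}$ moving intersections $y$ of this plane with $Y$, the space $\Pi$ meets $\langle W,y\rangle$ in a general line through $w_x$. Hence $1=\deg\tau_x=\deg\tau_{y_0}\cdot\deg F_y$. So $F_y$ is a line, and $Y$ is a twisted cubic by Proposition \ref{prop:curves}.
\end{proof}

From now on $\Sing(X)$ is finite, so $X$ is smooth along $T_x\cap X$. Let $r\le3$ be the dimension of the subspace of $N_x$ spanned by the values of $\II$.

We have $r\ge2$. Indeed, if $\II$ has a kernel, the Gauss map is degenerate, and then $X$ is a cone or the tangent developable of a curve \cite[Proposition 2.5.6]{FP}. Cones violate \eqref{eq:skew}, and a tangent developable is singular along the curve. If $\II$ is a single quadric of rank two, then $\varphi_{t_1t_1},\varphi_{t_2t_2}\in\hat T$ in asymptotic coordinates. The space $\langle\hat T,\varphi_{t_1t_2}\rangle$ is then stable under differentiation, so that $X\subset\PP^3$, which is absurd.

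\begin{claim}\label{cl:scroll}
If $r=2$, then $X$ is a smooth quartic scroll.
\end{claim}

\begin{proof}[Proof of the Claim]
Here $V$ is a line. By Lemma \ref{lem:bir} the map $E\to V$ has degree one, so the pencil of quadrics defining it has a base point. Choose coordinates $(t,s)$ centred at $x$ such that $\partial_s$ is this base direction at every point. Then
\begin{equation}\label{eq:laplace}
\varphi_{ss}=a\varphi+b\varphi_t+c\varphi_s
\end{equation}
for some functions $a,b,c$. We can write $\tau=[F_1,F_2,F_3]$, where the $F_i$ solve \eqref{eq:laplace} and are congruent to $ts$, $t^2$, $0$ modulo $(t,s)^3$. The line $V$ is defined by the vanishing of the last coordinate.

Suppose $b(0)\ne0$, and rescale $t$ so that $b(0)=1$. Give $s$ weight $1$ and $t$ weight $2$. The lowest weight part $f$ of any solution of \eqref{eq:laplace} satisfies $f_{ss}=f_t$. In weights $3$ and $4$ it is therefore a multiple of
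\[
s^3+6st\qquad\text{and}\qquad s^4+12s^2t+12t^2
\]
respectively. Comparing quadratic terms, we see that these are the lowest weight parts of $F_1$ and $F_2$, up to scaling, and that $F_3$ begins in weight at least $5$. Substitute $t=-s^2/6+\lambda s^3$, which amounts to blowing up three times. Modulo $s^5$ we get
\[
F_1=(6\lambda+\mathrm{const})s^4,\qquad F_2=-\tfrac23s^4,\qquad F_3=0.
\]
So the third exceptional curve maps onto $V$, as $E$ does, contradicting Lemma \ref{lem:bir}.

Since $x$ is general, $b$ vanishes identically, and the curves $t=\mathrm{const}$ are lines. Let $\ell$ be the one through $x$. By \eqref{eq:skew}, $\ell^2=0$. For any direction $v$ not along $\ell$, the map $\II(v,\cdot)$ is injective and its image defines $V$. By Lemma \ref{lem:move}, a component of $T_x\cap X$ other than $\ell$ would give a second curve mapping onto $V$. Hence $T_x\cap X=\ell$ as sets.

A general hyperplane through $T_x$ thus cuts $\ell+C$, where $C$ is smooth at $x$ with a variable tangent. As $C\cdot\ell=1$, the curves $C$ have no other base point. Therefore $1=\deg\tau=C^2-1=\deg X-3$. A quartic surface spanning $\PP^5$ is a smooth rational normal scroll, a cone or the Veronese surface \cite{EH}, and $X$ is ruled and not a cone.
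\end{proof}

Assume finally $r=3$. Then $E$ maps isomorphically onto a smooth conic $V$, and $\II(v,\cdot)$ is injective for all $v\ne0$. By Lemma \ref{lem:move}, $T_x\cap X$ consists of $x$ and of reduced points $p_1,\dots,p_k$, whose exceptional curves $E_i$ map onto lines $L_i$ \emph{tangent to $V$}. These lines are distinct by Lemma \ref{lem:bir}.

Let $S$ be the minimal desingularisation of $X$, with hyperplane class $H$, and let $\tilde S$ be its blow--up at $x,p_1,\dots,p_k$. Classes on $S$ are identified with their pull--backs. Then $\tau:\tilde S\to\PP^2$ is a birational morphism, and a line pulls back to
\[
M=H-2E-\textstyle\sum_iE_i.
\]
From $M^2=1$ we get $\deg X=5+k$.

Factor $\tau$ into blow--ups, and let $e_j$ be the total transforms of the exceptional curves. Since $V^2=4$ and $E^2=-1$, exactly five centres lie on $V$ or on its strict transforms, say $E\equiv2M-e_1-\dots-e_5$. Hence
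\[
K_S+H\equiv K_{\tilde S}+M+E\equiv\textstyle\sum_{j>5}e_j=:A.
\]
We have $A\cdot M=0$, and $A\cdot E=A\cdot E_i=0$ because the class of $A$ comes from $S$. So $A\cdot H=0$, and the minimality of $S$ gives $K_S\cdot A\ge0$. On the other hand $K_S\cdot A=A^2=-\#\{j>5\}$. Thus $A=0$, that is, $H\equiv-K_S$ and all the centres lie on $V$.

Two distinct tangent lines to $V$ meet off $V$, whereas the $E_i$ are disjoint. Hence $k\le1$. If $k=0$, then $h^0(H)=6$ and $X$ is a (weak) del Pezzo quintic. One case is left.

\begin{claim}\label{cl:sextic}
If $k=1$, then $X$ is an exceptional sextic.
\end{claim}

\begin{proof}[Proof of the Claim]
Let $q=\{y_0=y_1=0\}$ be the point where $L_1$ touches $V=\{Q=0\}$. Since $E\cap E_1=\emptyset$, the five centres form a divisor $2q+\Delta$ on $V$. Let $e_1,e_2$ be the first two over $q$. Then $E_1\equiv M-e_1-e_2$, and
\[
H\equiv6M-3(e_1+e_2)-2(e_3+e_4+e_5).
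\]
Let $g(y_0,y_1)$ be the binary cubic cutting $3q+\Delta$ on $V$. The cubics
\[
u=g(y_0,y_1),\qquad t_1=Qy_0,\qquad t_2=Qy_1
\]
are algebraically independent, are singular at $q$, and vanish on $3q+\Delta\subset V$. So they are sections of $G=3M-2e_1-e_2-\dots-e_5$. Both $H-2G\equiv e_1-e_2$ and $H-3E\equiv e_3+e_4+e_5$ are effective. Hence $w=Q^3$ and the six quadratic monomials in $u,t_1,t_2$ are sections of $H$. They satisfy $uw=g(t_1,t_2)$, so they are independent, and $h^0(H)=7$. Thus $|H|$ maps $S$ onto $Y_g$, and $X$ is the projection of $Y_g$ from a point $c\notin Y_g$.

Now fix $Y_g$ and $c$, and let $x$ vary. The plane $T_x$ contains a second point $p$ of $X$, which is not the image of $o$. Lift $x$ and $p$ to points $[\xi^2,w]$ and $[\eta^2,w']$ of $Y_g$. Then $[\xi]\ne[\eta]$, because $Y_g\map\PP^2$ is injective over $u\ne0$. The condition $p\in T_x$ gives $\eta^2\in\xi\cdot\C^3+\C\bar c$. So the image of $\bar c$ in $\Sym^2(\C^3/\xi)$ has rank one for general $\xi$. This forces $\bar c$ to have rank one, that is, $c\in\Lambda$.
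\end{proof}

The theorem is proved.
\end{proof}

In particular, (A) is true for normal surfaces and for surfaces singular along a curve.

\section{The hyperplane case revisited}

\subsection{A counterexample}
In the terminology of \cite{CR}, a Bronowski variety presents \emph{case $(H2)$} if $V$ is a hyperplane and the general quadric of $\II$ is irreducible, so that $E\map V$ is a quadratic Cremona transformation. This requires $n\ge3$. It is \emph{geometrically linearly normal} if its hyperplane sections pull back to a complete linear system on a desingularisation. A projectively normal variety is both normal and geometrically linearly normal.

\begin{theorem}\label{thm:counter}
For $n\ge3$, let $X\subset\PP^{2n+1}$ be the variety parametrized by
\[
[\,1,\ t,\ t^2,\ t^3,\ u,\ tu,\ s_j,\ s_ju\,],\qquad 1\le j\le n-2.
\]
Then $X$ is a projectively normal Bronowski variety presenting case $(H2)$. The inverse of its general tangential projection is given by quartics without common factor, and no twisted cubic of $X$ passes through three general points. In particular, statement {\rm(B)} is false for every $n\ge3$.
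\end{theorem}

\begin{proof}
The span of the monomials is stable under translations of $(t,u,s)$, so we may take the origin as the general point $x$. Then
\[
\tau=[y_0,y_1,y_2,z_j]=[t^3,\ t^2,\ tu,\ s_ju],
\]
with inverse $t=y_0/y_1$, $u=y_0y_2/y_1^2$, $s_j=y_0z_j/(y_1y_2)$. The quadrics of $\II$ are spanned by $t^2,tu,s_ju$. The general one has rank three, and they map $E$ birationally onto the hyperplane $y_0=0$. So $X$ is Bronowski and presents case $(H2)$. Clearing denominators,
\[
\tau^{-1}=[\,y_1^3y_2,\ y_0y_1^2y_2,\ y_0^2y_1y_2,\ y_0^3y_2,\ y_0y_1y_2^2,\ y_0^2y_2^2,\ y_0y_1^2z_j,\ y_0^2y_2z_j\,].
\]
These quartics have no common factor, so a general line of $\PP^n$ corresponds to a curve of degree $4$. A twisted cubic of $X$ through $x$ and two general points would be tangent to $T_x$, hence would project to a general line. So there is none.

It remains to prove projective normality. Consider a monomial $t^au^b\prod s_j^{c_j}$ and put $c=\sum c_j$. We claim that it is a product of $k$ of the given monomials if and only if
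\begin{equation}\label{eq:cone}
b\le k,\qquad a+3c\le3k,\qquad a+2b+c\le3k.
\end{equation}
The given monomials satisfy \eqref{eq:cone} with $k=1$, so the condition is necessary. Conversely, assume \eqref{eq:cone} with $k\ge1$, and divide by:
\begin{itemize}
\item $s_ju$ with $c_j>0$, if $b>0$ and $c>0$;
\item $s_j$ with $c_j>0$, if $b=0$ and $c>0$;
\item $t^{\min(a,1)}u$, if $b>0$ and $c=0$;
\item $t^{\min(a,3)}$, if $b=c=0$.
\end{itemize}
In each case the quotient satisfies \eqref{eq:cone} with $k-1$, and the claim follows by induction. So the homogeneous coordinate ring of $X$ is the semigroup ring of all lattice points in a rational polyhedral cone, and such a ring is normal.
\end{proof}

\subsection{Bronowski's conjecture for smooth varieties}
In \cite{CR} the OADP property is deduced, through \cite{PR}, from the existence of the twisted cubics. For smooth varieties there is a direct argument, which is not confined to the hyperplane case.

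\begin{theorem}\label{thm:smooth}
Let $X\subset\PP^{2n+1}$ be a Bronowski variety. Let $B$ be the union of the lines spanned by those length two subschemes of $X$ which meet $\Sing(X)$. If $B$ has codimension at least two, in particular if $X$ is smooth, then $X$ is OADP.
\end{theorem}

\begin{proof}
Let $\mathcal S$ be the variety of pairs $(\zeta,z)$, where $\zeta$ is a length two subscheme of $X\setminus\Sing(X)$ and $z\in\langle\zeta\rangle$. It is smooth and irreducible of dimension $2n+1$. The projection $\pi:\mathcal S\to\PP^{2n+1}$ is dominant by \eqref{eq:skew}, and it is proper over the complement of the closed set $B$.

It suffices to show that $\pi$ contracts every component of its ramification divisor. Indeed, $\pi$ then restricts to a connected \'etale cover of the complement of a closed set of codimension at least two. This complement is simply connected, so $\deg\pi=1$.

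Suppose that a component $R$ is not contracted, and let $(\zeta,z)\in R$ be general. Note that $z\notin X$.

Assume first that $\zeta$ is reduced. Then $R$ gives a prime divisor $\hat R\subset\hat X\times\hat X$ along which the sum map ramifies, and which is not contracted. At a general $(a,b)\in\hat R$ the sum map is immersive on $\hat R$. So the intersection of the tangent spaces to $\hat X$ at $a$ and $b$ is spanned by a single vector $h$, and the kernel vector $(h,-h)$ is not tangent to $\hat R$.

However, $(0,h)$ is tangent to $\hat R$. This is clear if $\hat R=D\times\hat X$ for a divisor $D$. Otherwise $a$ is a general point of $\hat X$, and $b$ is a general point of a component $D'$ of the fibre of $\hat R$ over $a$. The birational morphism $\hat\tau_{[a]}$ ramifies along the divisor $D'$, so it contracts $D'$ by Lemma \ref{lem:bir}. The kernel $\C h$ of its differential at $b$ is therefore tangent to $D'$, as required. By symmetry $(h,0)$ is tangent to $\hat R$. Hence so is $(h,-h)$, a contradiction.

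Assume now that $\zeta$ is not reduced, so that $R$ is the whole divisor of tangent lines. Let $\varphi(t)$ parametrize $X$ near $x=\varphi(0)$ in an affine chart, and let $v=(1,v_2,\dots,v_n)$ be general. Writing $\zeta=\{\varphi(t\pm\varepsilon v)\}$ and $\delta=\varepsilon^2$, we get local coordinates $(t,v,\delta,\lambda)$ on $\mathcal S$ in which $R=\{\delta=0\}$ and
\begin{align*}
z&=\frac{\varphi(t+\varepsilon v)+\varphi(t-\varepsilon v)}2+\lambda\,\frac{\varphi(t+\varepsilon v)-\varphi(t-\varepsilon v)}{2\varepsilon}\\
&=\varphi+\lambda\varphi_v+\delta\bigl(\tfrac12\varphi_{vv}+\tfrac\lambda6\varphi_{vvv}\bigr)+O(\delta^2).
\end{align*}
For $t=0$, $\delta=0$ and $\lambda\ne0$, the derivatives in $\lambda,v_2,\dots,v_n$ span the tangent space at $x$. Modulo these, the derivatives in $t$ span $\operatorname{im}\II(v,\cdot)$. Since $R$ is not contracted, $\II(v,\cdot)$ is injective. Since $\pi$ ramifies, $\varphi_{vvv}\in\operatorname{im}\II(v,\cdot)$ in $N_x$.

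In the coordinates $(\varepsilon,v)$ on $\Bl_xX$ we have
\[
\tau(\varphi(\varepsilon v))=\bigl[\tfrac12\varphi_{vv}+\tfrac\varepsilon6\varphi_{vvv}+O(\varepsilon^2)\bigr]\in\PP(N_x).
\]
So the same two conditions say that $\tau$ does not contract $E$ and yet ramifies along it. This contradicts Lemma \ref{lem:bir}.
\end{proof}

\begin{corollary}
Every Bronowski surface is OADP.
\end{corollary}

\begin{proof}
We go through the list of Theorem \ref{thm:classif}. The scrolls are smooth. A (weak) del Pezzo quintic has only rational double points \cite[\S8.3]{Do}, so $\dim B\le3$. Theorem \ref{thm:smooth} applies to both. Verra surfaces are OADP by Verra's result \cite[Proposition 3.2]{CR}, and exceptional sextics by Proposition \ref{prop:sextic}.
\end{proof}

\subsection{Remarks and further examples}

\begin{remark}
The proof of (B) rests on \cite[Proposition 5.6]{CR}. That proposition identifies the ramification cubic of $E\map V$ with the tangent cone of the hyperplane section having a triple point at $x$. In Theorem \ref{thm:counter} these cubics are $t^2u=0$ and $t^3=0$, so the proposition fails as well.

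By \cite[Lemma 2.8]{CR}, in the hyperplane case $\tau^{-1}$ is cubic exactly when $V$ is the only hypersurface it maps into $T_x$. This is the analogue of the working hypothesis of \cite{Ce}, and it does not follow from normality: in our example $y_2=0$ is also mapped into $T_x$. The example is Euler--symmetric in the sense of \cite{FH}, and it is a special case of Verra's construction, as is the next one.
\end{remark}

\begin{example}\label{ex:unbounded}
Let $Y\subset\PP^5$ be the smooth scroll $[1,t,t^2,t^3,u,tu]$. Let $K\subset\PP^7$ be the cone over $Y$ with vertex a line $W$, and let $w_0,w_1$ be the two new coordinates. For general forms $h_0,h_1$ of degree $k\ge1$ on $\PP^5$, set
\[
X=K\cap\{h_0w_1=h_1w_0\}.
\]
This threefold has degree $4(k+1)$. It is arithmetically Cohen--Macaulay, as $K$ is, and it has finitely many singular points off $W$. By Serre's criterion it is projectively normal.

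It is parametrized by $[1,t,t^2,t^3,u,tu,s,sh]$ with $h=h_1/h_0$. In coordinates centred at a general point, $\tau$ determines $t$, $u$ and then $s$, so it is birational. The quadrics of $\II$ are spanned by $t^2$, $tu$ and $s\,l(t,u)+q(t,u)$, where $l$, the linear part of $h$, is not a multiple of $t$. So $X$ presents case $(H2)$. Being a Verra variety, it is OADP by \cite[Proposition 3.2]{CR}. Thus normal OADP threefolds have unbounded degree, contrary to the expectation expressed in \cite{CR}.
\end{example}

\begin{remark}
We leave two parts of (B) undecided. The first is whether every singular variety satisfying its hypotheses is OADP. The second is whether $\tau^{-1}$ must be cubic when $X$ is smooth, which is what the classification in \cite[Corollary 5.11]{CR} requires. For smooth Legendrian OADP varieties, such a classification is given by other means in \cite[Corollary 1.2]{Ye}.
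\end{remark}

\end{document}
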